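# Harris' theorem for conditioned Markov chains, with a possibly random extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Markov chains on a general state space whose transitions and extinction depend on a stationary ergodic environment. Under a one-sided minorization, we give a necessary and sufficient condition for exponential convergence to a quenched quasi-stationary distribution: removing the minorizing part of the kernel must increase the extinction rate. We assume no comparison of survival probabilities and no estimate uniform in time. The proof couples two independent conditioned copies of the chain. The same coupling shows that, for a conditioning on noisy observations, the two hypotheses of Harris' theorem suffice by themselves: every geometrically ergodic signal observed in nondegenerate noise has an exponentially stable nonlinear filter. We illustrate the results on a birth-and-death process with random catastrophes and on signals observed in white noise.

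## 1. Introduction

### 1.1. Presentation

By Harris' theorem, a Markov chain with a Lyapunov function and a local minorization forgets its initial condition exponentially fast. Our question is what remains of this theorem once the chain is conditioned.

For a conditioning on survival, Velleret [25] obtains exponential convergence to a **quasi-stationary distribution** (QSD) from a mixing condition (A1), an escape condition (A2), and a comparison (A3) of the survival probabilities from different starting points. He singles out (A3) as the difficult one, and time-inhomogeneous models as a further goal. In a random environment the constants are usually not uniform in time, and the comparison can fail at an exponential rate (Subsection 4.2). We prove two results that do without it.

The first concerns extinction in an arbitrary stationary ergodic environment. We characterize exponential convergence by one strict inequality between two extinction rates (Theorem 2.1). This inequality also yields the **survival capacity** and the **Q-process** (Theorem 2.2).

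The second concerns an environment made of noisy observations of the chain itself. The conditioned law is then the **nonlinear filter**. Van Handel [14] proved that it forgets its initial condition when the signal is ergodic and the noise is nondegenerate, without a rate. We show that geometric ergodicity is always inherited (Theorem 2.3). To our knowledge, this was known only under additional assumptions on the signal or the noise.

Section 2 contains the statements and the comparison with earlier work. Section 3 collects consequences of the minorization, Section 4 treats two models, and Section 5 contains the main proofs.

### 1.2. Elementary notations

The state space $\mathcal X$ is standard Borel. For a signed measure $m$, let $\|m\|:=\sup_B|m(B)|$. We write $(s\otimes\zeta)(x,dx'):=s(x)\zeta(dx')$. For a sequence $(M_n)$ of kernels or of numbers, $M_{a,b}:=M_{a+1}\cdots M_b$, which is the identity if $a=b$.

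### 1.3. The process with absorption

Let $\theta$ be an invertible ergodic measure-preserving transformation of a probability space $(\Omega,\mathbb P)$. For any object $f_\omega$ depending measurably on $\omega$, put $f_n:=f_{\theta^n\omega}$.

Between times $n-1$ and $n$, the chain moves according to a sub-Markov kernel $M_n=M_{\theta^n\omega}$. The missing mass is the probability of extinction. Started from $\mu$ at time $a$ and conditioned to be alive at time $n$, the chain has law
$$\mu A_{a,n}:=\frac{\mu M_{a,n}}{\mu M_{a,n}1}.$$
A **quenched QSD** is a measurable family of probability measures $\alpha_\omega$ such that, almost surely,
$$\alpha_{n-1}M_n=r_n\,\alpha_n\quad\text{with } r_n>0 .$$

### 1.4. The process with observations

Let $(X_n)$ be a Markov chain with kernel $P$, called the signal. Given the signal, the observations $Y_1,Y_2,\dots$ are independent, and $Y_n$ has density $g(X_{n-1},X_n,\cdot)$ with respect to a $\sigma$-finite measure $\varphi$. We write $\mathbf P_\mu$ for the joint law when $X_0\sim\mu$, and $\mathbf P^N_\mu$ for the law of $Y_{1:N}=(Y_1,\dots,Y_N)$.

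By Bayes' formula, the filter $\pi_n^\mu:=\mathbf P_\mu(X_n\in\cdot\mid Y_{1:n})$ equals $\mu A_{0,n}$ for the kernels $M_n=M_{Y_n}$, where
$$M_y(x,dx'):=g(x,x',y)\,P(x,dx').$$
If $g$ is bounded, this is a conditioning on survival, with survival probability proportional to $g$.

## 2. Exponential convergence of the conditioned laws

### 2.1. Hypotheses

The first two assumptions refer to Subsection 1.3.

**(B1) "Mixing".** There are functions $s_\omega\ge0$ and probability measures $\zeta_\omega$ such that
$$M_n\ge 2\,s_n\otimes\zeta_n,\qquad \mathbb E\log\kappa_1>-\infty,\quad\text{where }\kappa_n:=\zeta_{n-1}(s_n).$$

Any minorization takes this form after halving $s$. Put $R_n:=M_n-s_n\otimes\zeta_n$. We call a step made with $s_n\otimes\zeta_n$ a **renewal**, so that $R_n$ is the kernel of the chain killed at its first renewal. The two extinction rates
$$\lambda:=-\limsup_n\tfrac1n\log\zeta_0M_{0,n}1,\qquad \lambda':=-\limsup_n\tfrac1n\log\zeta_0R_{0,n}1$$
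are finite and deterministic (Lemma 3.1).

**(B2) "Renewals matter for survival".** $\Delta:=\lambda'-\lambda>0$.

For an initial law $\mu$, let
$$\Delta(\mu):=-\limsup_n\tfrac1n\log\mu R_{0,n}1-\lambda .$$
We call $\mu$ **admissible** (for $\omega$) if $\Delta(\mu)>0$ and $\mu R_{0,a-1}s_a>0$ for some $a\ge1$.

The next three assumptions refer to Subsection 1.4.

**(H1) "Return".** There are $V:\mathcal X\to[1,\infty)$, $\varrho<1$ and $B<\infty$ with $PV\le\varrho V+B$.

**(H2) "Mixing of the signal".** There is a probability measure $\zeta$ such that, for every $\ell$ and every sufficiently large $m$, some $c>0$ satisfies $P^m(x,\cdot)\ge c\,\zeta$ whenever $V(x)\le\ell$.

**(H3) "Nondegenerate noise".** $g>0$.

### 2.2. Main theorems

**Theorem 2.1.** *Under (B1), the following are equivalent.*

*(i) (B2) holds.*

*(ii) There is a quenched QSD $\alpha$ such that, almost surely, $\alpha_0(s_1)>0$ and*
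$$\limsup_n\tfrac1n\log\|\zeta_0A_{0,n}-\alpha_n\|<0 .$$

**Theorem 2.2.** *Assume (B1) and (B2). There are a deterministic $\gamma>0$ and functions $h_\omega:\mathcal X\to[0,\infty]$ such that the following holds almost surely.*

*(i) **Survival capacity.** We have $M_nh_n=r_nh_{n-1}$, $\alpha_n(h_n)=1$ and $\frac1n\log r_{0,n}\to-\lambda$. For every $\mu$ with $\Delta(\mu)>0$, $\mu(h_0)$ is finite and*
$$\Big\|\frac{\mu M_{0,n}}{r_{0,n}}-\mu(h_0)\,\alpha_n\Big\|\le e^{-(\gamma\wedge\Delta(\mu))\,n+o(n)}.\tag{2.1}$$

*(ii) **Attraction and uniqueness.** For every admissible $\mu$, the same bound holds for $\|\mu A_{0,n}-\alpha_n\|$. Moreover, $\alpha$ is the only quenched QSD that is almost surely admissible.*

*(iii) **Q-process.** For admissible $\mu$ and fixed $j$, the law of $(X_0,\dots,X_j)$ given survival up to time $n$ converges in total variation. The limit is the chain with initial law $h_0\mu/\mu(h_0)$ and kernels $h_n(x')M_n(x,dx')/(r_nh_{n-1}(x))$. Its law at time $n$ is exponentially close to $h_n\alpha_n$.*

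**Theorem 2.3.** *Assume (H1)–(H3). There are $C,\gamma>0$ such that, for all initial laws $\mu,\nu$ and all $n\le N$,*
$$\int\big\|\mathbf P_\mu(X_{n:N}\in\cdot\mid Y_{1:N})-\mathbf P_\nu(X_{n:N}\in\cdot\mid Y_{1:N})\big\|\;d(\mathbf P^N_\mu\wedge\mathbf P^N_\nu)\le C\,\big(\mu(V)+\nu(V)\big)\,e^{-\gamma n}.\tag{2.2}$$
*In particular, $\mu\le D\nu$ implies $\mathbf E_\mu\|\pi_n^\mu-\pi_n^\nu\|\le CD(\mu(V)+\nu(V))e^{-\gamma n}$. For arbitrary $\mu,\nu$ with $\mu(V)+\nu(V)<\infty$,*
$$\limsup_n\tfrac1n\log\|\pi_n^\mu-\pi_n^\nu\|\le-\gamma\qquad\mathbf P_\mu\text{-a.s.}\tag{2.3}$$

### 2.3. Remarks on the assumptions and the results

**Remark 2.4.** For an irreducible aperiodic chain, (H1) and (H2) are equivalent to geometric ergodicity, after restriction to a full absorbing set [21, Chapters 15–16]. If $g$ does not depend on the signal, then $\pi_n^\mu=\mu P^n$. Geometric ergodicity is thus the exact condition on the signal for all its nondegenerate filters to be exponentially stable. Assumption (H3) cannot be dropped, even on a finite space [15, 4].

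**Remark 2.5.** In a constant environment, Theorem 2.1 is classical. It amounts to Kendall's renewal theorem within the $R$-theory of kernels [22], and (B2) is close to Swart's criterion for matrices [23]. The novelty is the random case, where generating functions are not available. Assumption (A) of [25] implies statement (ii) for a time skeleton, and hence implies (B2).

**Remark 2.6.** We work in discrete time, and continuous-time models enter through their values at integer times. We make no claim that the rates $\gamma$ are sharp.

### 2.4. Comparison with the literature

**Quasi-stationarity.** The comparison of survival probabilities goes back to Champagnat and Villemonais [6]. It appears in various forms in [25, 8, 3], and [19] shows the work it can require in infinite dimension. The time-inhomogeneous results [7, 2, 11], and Ligonnière's result in ergodic environments [18], assume such a comparison or two-sided bounds on the kernels.

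**Filters.** Stability without a rate is proved in [14, 24]. Exponential rates are known under two-sided bounds on a transition density [1, 10], or an upper bound together with a weakened lower bound [9]. They are also known under local two-sided bounds with conditions on the likelihood [17, 12], and under conditional Poincaré inequalities [16]. A global one-step Doeblin condition contracts the relative entropy [5]; see also [20]. Theorem 2.3 needs only a local lower bound, in any number of steps, and no bound or moment on the likelihood.

**The approach.** The splitting of the kernel is Nummelin's [22]. Giacomin and Toninelli [13] bound correlations in disordered pinning models by the probability that two independent renewal sets do not meet. We borrow this idea, and estimate that probability by an insertion inequality valid for arbitrary weights (Lemma 5.1).

## 3. Several implications of (B1)

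### 3.1. Renewals

Let $Q^\mu_{a,N}$ be the law of a set $T\subset\{a+1,\dots,N\}$ and a path $(X_a,\dots,X_N)$ that is proportional to
$$\mu(dx_a)\prod_{j\in T}s_j(x_{j-1})\zeta_j(dx_j)\prod_{j\notin T}R_j(x_{j-1},dx_j).$$
This is the conditioned chain together with its renewal times. Define
$$K(a,b):=\zeta_aR_{a,b-1}s_b,\qquad Z(a,b):=\zeta_aM_{a,b-1}s_b,\qquad Z(a,a):=1,$$
$$\bar K(a,b):=\zeta_aR_{a,b}1,\qquad \bar Z(a,b):=\zeta_aM_{a,b}1 .$$
Since $R_n\ge s_n\otimes\zeta_n$, we have for $a<b<c$
$$\kappa_{a,b}\le K(a,b)\le\bar K(a,b),\qquad K\le Z\le\bar Z\le1,\qquad Z(a,c)\ge Z(a,b)Z(b,c),\tag{3.1}$$
$$\bar K(a-1,b)\ge\kappa_a\bar K(a,b),\qquad\bar Z(a-1,b)\ge\kappa_a\bar Z(a,b).\tag{3.2}$$
Decomposing according to the last renewal, or to the first one, gives
$$\mu M_{a,n}=\mu R_{a,n}+\sum_{b=a+1}^n(\mu M_{a,b-1}s_b)\,\zeta_bR_{b,n},\tag{3.3}$$
$$\mu M_{a,n}=\mu R_{a,n}+\sum_{b=a+1}^n(\mu R_{a,b-1}s_b)\,\zeta_bM_{b,n}.\tag{3.4}$$

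### 3.2. Growth rates

We write $\varepsilon(a,b)$ for a nonnegative error term, which may change from line to line, such that almost surely
$$\sup_{a\le b}\big[\varepsilon(a,b)-\eta(|a|+|b|)\big]<\infty\quad\text{for every }\eta>0 .$$
By Birkhoff's theorem, $|\sum_{a<j\le b}f_j-(b-a)\mathbb Ef|\le\varepsilon(a,b)$ for integrable $f$.

**Lemma 3.1.** *The rates $\lambda,\lambda'$ are finite and deterministic, and*
$$\bar Z(a,b)\le e^{-\lambda(b-a)+\varepsilon(a,b)},\qquad\bar K(a,b)\le e^{-\lambda'(b-a)+\varepsilon(a,b)}.$$
*Under (B2), we also have $Z(a,b)\ge e^{-\lambda(b-a)-\varepsilon(a,b)}$.*

*Proof.* By (3.1), $0\le\lambda\le\lambda'\le-\mathbb E\log\kappa_1$. By (3.2), $\lambda'\le\lambda'\circ\theta$, so $\lambda'$ is constant by ergodicity.

Fix $\eta>0$. For large $J$, the event
$$G:=\{\bar K(0,n)\le Je^{-(\lambda'-\eta)n}\text{ for all }n\ge0\}$$
has positive probability. Let $a'\le a$ be the last time with $\theta^{a'}\omega\in G$. By Birkhoff's theorem, $a-a'$ and $\log\kappa_{a',a}$ are $o(|a|)$. Since $\bar K(a,b)\le\bar K(a',b)/\kappa_{a',a}$ and $\eta$ is arbitrary, the bound on $\bar K$ follows. The same arguments apply to $\lambda$ and $\bar Z$.

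By Kingman's subadditive theorem, $\frac1n\log Z(0,n)$ converges almost surely and in $L^1$ to a constant $-\lambda_*\le-\lambda$. By (3.3),
$$\bar Z(0,n)=\sum_{b=0}^nZ(0,b)\bar K(b,n)\le e^{-(\lambda_*\wedge\lambda')n+o(n)}.$$
So (B2) forces $\lambda_*=\lambda$.

Choose $k$ with $\mathbb E\log Z(0,k)\ge-k(\lambda+\eta)$. Cut $[a,b]$ into blocks of length $k$, bound the two incomplete blocks below by products of the $\kappa_j$, and average over the $k$ possible offsets. This gives
$$\log Z(a,b)\ge\frac1k\sum_{j=a}^{b-k}\log Z(j,j+k)-\varepsilon(a,b).$$
Birkhoff's theorem concludes the proof. ∎

### 3.3. From conditioned laws to survival probabilities

**Lemma 3.2.** *Let $\alpha$ be a quenched QSD with $\alpha_0(s_1)>0$ almost surely. Put*
$$d(a,n):=\|\zeta_aA_{a,n}-\alpha_n\|,\qquad z(a,n):=\bar Z(a,n)/r_{a,n}.$$
*Then $\alpha_{n-1}(s_n)$ and $r_n$ are $e^{o(|n|)}$, and $z(a,n)\le1/\alpha_{a-1}(s_a)$. If $d(a,n)$ decays exponentially in $n$, then $z(a,n)$ has a limit $z_a>0$, and*
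$$|z(a,n)-z_a|\le\frac1{\alpha_{a-1}(s_a)}\sum_{j\ge n}\frac{d(a,j)}{r_{j+1}}.$$

*Proof.* As $r_n\le1$, we have $\alpha_n\ge\alpha_{n-1}(s_n)\zeta_n$. This gives the bound on $z(a,n)$. It also shows that $\phi_n:=-\log\alpha_{n-1}(s_n)$ satisfies $\phi_{n+1}-\phi_n\le-\log\kappa_{n+1}$.

By Birkhoff's theorem, $\phi_n/n\to\mathbb E[\phi_1-\phi_0]\in[-\infty,\infty)$. By stationarity, $\phi_n/n\to0$ in probability. So $\phi_1-\phi_0$ is integrable with mean zero, and $\phi_n=o(|n|)$ in both time directions. Moreover $e^{-\phi_n}\le r_n\le1$.

The last assertions follow from $|z(a,n+1)/z(a,n)-1|\le d(a,n)/r_{n+1}$. ∎

## 4. Two models to which the results apply

### 4.1. Birth-and-death process with random catastrophes

Let $\mathcal X=\{1,2,\dots\}$. During the season $[n-1,n)$, a population of size $k$ has birth rate $b_k$, death rate $d_k$ and catastrophe rate $c_k$, all evaluated at $\theta^n\omega$. Extinction occurs at a catastrophe or at the death of the last individual. We assume that $b_k,d_k,c_k,\log b_k,\log d_k$ are integrable for each $k$, and that $b_k\le k\beta$ for a finite random variable $\beta$.

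**Theorem 4.1.** *Assume that*
$$\sup_\ell\ \mathbb E\Big[\inf_{k>\ell}c_k\Big]>\inf_k\ \mathbb E[b_k+d_k+c_k].$$
*Then there is exactly one quenched QSD $\alpha$. For some deterministic $\gamma>0$, almost surely, every initial law satisfies $\|\mu A_{0,n}-\alpha_n\|\le e^{-\gamma n+o(n)}$.*

This is the condition of [25, Theorem 4.1], required only on average. The catastrophes may be absent for arbitrarily long periods.

*Proof.* Choose a state $k_*$ and a level $\ell$ such that, with $\underline c:=\inf_{k>\ell}c_k$,
$$q:=\mathbb E[b_{k_*}+d_{k_*}+c_{k_*}]<\mathbb E\,\underline c .$$
Following the direct path from $x$ to $x'$ shows that $\log M(x,x')$ is integrable for all $x,x'$. So (B1) holds with $\zeta=\delta_{k_*}$ and $s=\frac12M(\cdot,k_*)$. Staying at $k_*$ gives $\lambda\le q$.

Let $E=\{1,\dots,\ell'\}$, with $\ell'\ge\ell\vee k_*$. A path that ends a season outside $E$ either stays above $\ell$ or climbs from $\{1,\dots,\ell\}$ to above $\ell'$. Since $e^{-\beta t}X_t$ is a supermartingale within a season,
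$$\sup_xM(x,E^c)\le m:=1\wedge\big(e^{-\underline c}+\ell e^\beta/\ell'\big).$$
By monotone convergence, we can fix $\ell'$ with $\mathbb E\log m<-\lambda$. Let $w:=\min\{M(x,x'):x,x'\le\ell'+1\}$. Decomposing according to the first visit to $E$ and using Lemma 3.1,
$$\sup_xM_{0,n}1(x)\le m_{0,n}+\sum_{a=1}^nm_{0,a-1}\frac{\bar Z(a-1,n)}{w_a}\le e^{-\lambda n+o(n)}.\tag{4.1}$$

For $t\in(0,1)$, the paths that visit $E$ at fewer than $\rho n$ of the times $1,\dots,n$ have total weight at most $t^{-\rho n}\prod_{j\le n}(m_j+t)$. We fix $t$, and then $\rho$, so small that this decays at a rate larger than $\lambda$.

Any other path has at least $\rho n/2$ visits at times of one parity. Under $Q^{\delta_x}_{0,n}$, condition on the times and positions of the visits of that parity. The pieces between consecutive such visits $\sigma<\sigma'$ are then independent.

Each piece contains a renewal with probability at least $\frac12w_{\sigma,\sigma'}$. Indeed, its total weight is at most 1, and one allowed path renews at time $\sigma+1$, waits at $\ell'+1$, and moves to its endpoint at time $\sigma'$.

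Take an integer $k\ge8/\rho$, and $\delta>0$ with $\mathbb P(\frac12w_{0,k}<\delta)<\rho/8$. For large $n$, at least $\rho n/5$ pieces have length at most $k$ and renewal probability at least $\delta$. Hence
$$R_{0,n}1(x)\le t^{-\rho n}\prod_{j\le n}(m_j+t)+2(1-\delta)^{\rho n/5}M_{0,n}1(x).$$
With (4.1), this bounds $\inf_\mu\Delta(\mu)$ below by a positive constant. As $s>0$, every $\mu$ is admissible, and Theorem 2.2 applies. ∎

### 4.2. Signals observed in noise

**Corollary 4.2.** *Let $(X_t)$ be a càdlàg Markov process on a Polish space whose time-one kernel satisfies (H1) and (H2). Let*
$$Y_t=\int_0^tH(X_u)\,du+W_t,$$
*where $W$ is an independent Brownian motion and $H$ is measurable, with $\int_0^1|H(X_u)|^2du<\infty$ almost surely from every starting point. Then the conclusions of Theorem 2.3 hold at integer times.*

*Proof.* Take as $n$-th observation the increments of $Y$ over $[n-1,n]$. Given $(X_{n-1},X_n)$, their law is a mixture of Cameron–Martin translates of Wiener measure. It is therefore equivalent to Wiener measure, and (H3) holds. ∎

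The signal need not have a transition density. Exponentially ergodic piecewise deterministic processes and jump diffusions are covered.

**An example where the comparison of survival fails.** Let $\mathcal X=\{0,1\}^{\mathbb N}$, with uniform measure $\zeta$. At each step the signal is shifted with probability $1-u$ and redrawn from $\zeta$ with probability $u\in(0,1)$. The observation $Y_n$ is the first digit of $X_{n-1}$, flipped with probability $p\in(0,\frac12)$. Under $\mathbf P_\zeta$, the $Y_n$ are independent fair bits.

With $s=\frac u2g$, we have $\zeta M_{0,n}1=2^{-n}$ and $\mathbb E[2^n\mu R_{0,n}1]=(1-u/2)^n$. So (B1) and (B2) hold, and every fixed $\mu$ is almost surely admissible. Yet the starting point $x=(Y_1,Y_2,\dots)$ shows that
$$\sup_x\frac{M_{0,n}1(x)}{\zeta M_{0,n}1}\ge\big(2(1-u)(1-p)\big)^n,$$
which grows exponentially for small $u$ and $p$.

## 5. Proof of Theorems 2.1–2.3

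### 5.1. Coupling procedure

The next lemma is deterministic. It holds for any nonnegative kernels $M_j=R_j+s_j\otimes\zeta_j$ with $R_j\ge0$, $s_j\ge0$ and $\zeta_j$ finite, provided the laws involved are well defined.

Fix $n\le N$ and $\delta>0$. For two sets $T,T'$, let $G(T,T')$ be the number of pairs $a<c\le n$ of consecutive elements of $T$ for which some $b\in T'\cap(a,c)$ satisfies
$$K(a,b)K(b,c)\ge\delta K(a,c).\tag{5.1}$$

**Lemma 5.1.** *Let $Q=Q^\mu_{0,N}$ and $Q'=Q^\nu_{0,N}$. For every $j\ge0$,*
$$\|Q(X_{n:N}\in\cdot)-Q'(X_{n:N}\in\cdot)\|\le(1+\delta)^{-j}+Q\otimes Q'\big(T\cap T'\cap[1,n]=\emptyset,\ G(T,T')<j\big).$$

*Proof.* Given $T\cap[1,b]$, on the event $\{b\in T\}$, the law of $X_{b:N}$ does not depend on the past or on the initial law. Condition on the first common point of $T$ and $T'$. This bounds the left side by $Q\otimes Q'(T\cap T'\cap[1,n]=\emptyset)$.

Fix $T'$ and put $U=T'\cap[1,n]$. For each $T$ disjoint from $U$, select one point $b\in U$ satisfying (5.1) in each of the $G(T,T')$ intervals.

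The weight of $T$ contains a factor $K(a,c)$ for every pair of consecutive elements. Inserting $b$ replaces this factor by $K(a,b)K(b,c)$. So for every subset $S$ of the selected points,
$$Q(T\cup S)\ge\delta^{|S|}Q(T).$$
The map $(T,S)\mapsto T\cup S$ is injective, because $S=(T\cup S)\cap U$. Summing over $S$ and $T$,
$$\sum_{T:\,T\cap U=\emptyset}Q(T)\,(1+\delta)^{G(T,T')}\le1 .$$
Markov's inequality ends the proof. ∎

### 5.2. Stabilization: long gaps are rare

In Subsections 5.2 to 5.4 we assume (B1) and (B2). Write $Q_{a,n}:=Q^{\zeta_a}_{a,n}$. A **gap** is an interval between consecutive points of $\{a\}\cup T\cup\{n\}$.

**Proposition 5.2.** *For every $\eta>0$ there is $k$ with the following property. Almost surely, for all $a\le n$, the gaps longer than $k$ have total length at most $\eta(n-a)+\varepsilon(a,n)$, except with $Q_{a,n}$-probability at most $2e^{-\Delta\eta(n-a)/16}$.*

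*Proof.* Call $[b,c]$ *exceptional* if $\bar K(b,c)>e^{-\Delta(c-b)/2}Z(b,c)$. By Lemma 3.1, only finitely many exceptional intervals contain 0. So for large $k$, the origin lies in an exceptional interval longer than $k$ with probability at most $\eta/2$. By Birkhoff's theorem, such intervals cover at most $\eta(n-a)/2+\varepsilon(a,n)$ sites of $(a,n]$.

Let $F$ be a family of subintervals of $[a,n]$ with disjoint interiors. We claim that
$$Q_{a,n}(\text{every interval of }F\text{ is a gap})\le2\prod_{[b,c]\in F}\frac{\bar K(b,c)}{Z(b,c)}.$$
The weight of this event factorizes, with one factor $K(b,c)\le\bar K(b,c)$ for each interval of $F$. If $c=n$, that factor is $K(b,n)+\bar K(b,n)\le2\bar K(b,n)$. Replacing each such factor by $Z(b,c)$ gives the weight of another event, which is at most $\bar Z(a,n)$. This proves the claim.

Let $L$ be the total length of the non-exceptional gaps longer than $k$. Sum the claim over all possible families of such gaps. Each site is the left end of at most one interval, so
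$$Q_{a,n}\big[e^{\Delta L/4}\big]\le2\Big(1+\sum_{j>k}e^{-\Delta j/4}\Big)^{n-a}.$$
For large $k$ this is at most $2e^{\Delta\eta(n-a)/16}$. Markov's inequality for the event $\{L>\eta(n-a)/2\}$ concludes the proof. ∎

### 5.3. Proof of Theorem 2.1: sufficiency

**Step 1: two starting times.** Apply Proposition 5.2 with $\eta=1/4$ to get a length $k_0$, and put $\rho=1/(2k_0)$. Apply it again with $\eta=\rho/4$ to get a length $k$.

Call a site $b$ *weak* if (5.1) fails for some interval of length at most $k$ that contains $b$ in its interior. All the $K(\cdot,\cdot)$ are positive, so we can fix $\delta$ with $\mathbb P(0\text{ is weak})\le\rho/4$.

We use Lemma 5.1 on $[a,n]$, with initial measures $\zeta_a$ and $\zeta_{a-1}M_a$. Then $T$ has law $Q_{a,n}$, and $T'$ is the trace on $(a,n]$ of a set with law $Q_{a-1,n}$.

Let $l=n-a$, and suppose that $l$ exceeds a suitable $\varepsilon(a,n)$. Except with a probability exponentially small in $l$, the following two statements hold:

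- $|T'|\ge\rho l$;
- at most $3\rho l/4$ sites are weak, lie in a gap of $T$ longer than $k$, or lie in the first or last gap of $T$.

If moreover $T\cap T'=\emptyset$, then at least $\rho l/4$ points of $T'$ satisfy (5.1) in gaps of length at most $k$. So $G(T,T')\ge\rho l/(4k)$. Lemma 5.1 then gives a deterministic $\gamma\in(0,\Delta]$ such that
$$\|\zeta_aA_{a,n}-\zeta_{a-1}A_{a-1,n}\|\le e^{-\gamma(n-a)+\varepsilon(a,n)}.$$
For the smaller values of $l$, this bound is trivial.

Summing over $a$, the limit $\alpha_n:=\lim_{a\to-\infty}\zeta_aA_{a,n}$ exists in total variation. It is a measurable function of $\theta^n\omega$, and
$$\|\zeta_aA_{a,n}-\alpha_n\|\le e^{-\gamma(n-a)+\varepsilon(a,n)}.\tag{5.2}$$

**Step 2: the limit is a quenched QSD.** By (3.3) and (3.1),
$$\zeta_aA_{a,0}=\sum_{b=a}^0\frac{Z(a,b)}{\bar Z(a,0)}\,\zeta_bR_{b,0},\qquad\frac{Z(a,b)}{\bar Z(a,0)}\le\frac1{Z(b,0)}.\tag{5.3}$$
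By Lemma 3.1, $\sum_{b\le0}\bar K(b,0)/Z(b,0)<\infty$. So at least half of the mass in (5.3) comes from a finite set of indices $b$ that does not depend on $a$. Since $\zeta_bR_{b,0}s_1=K(b,1)>0$, we get $\alpha_0(s_1)>0$.

Hence $r_1:=\alpha_0M_11>0$. Letting $a\to-\infty$ in the definition of $\zeta_aA_{a,1}$ gives $\alpha_0M_1=r_1\alpha_1$. With (5.2), this proves (ii). ∎

### 5.4. Proof of Theorem 2.2

**Step 1: the survival capacity.** By (5.2) and Lemma 3.2, $0<z_a\le e^{o(|a|)}$ and
$$\Big\|\frac{\zeta_aM_{a,n}}{r_{a,n}}-z_a\alpha_n\Big\|\le e^{-\gamma(n-a)+\varepsilon(a,n)}.\tag{5.4}$$
As $\bar Z(0,n)\sim z_0r_{0,n}$, Lemma 3.1 gives $\frac1n\log r_{0,n}\to-\lambda$. Define
$$h_n:=\sum_{a>n}\frac{z_a}{r_{n,a}}\,R_{n,a-1}s_a .\tag{5.5}$$

Let $\Delta(\mu)>0$ and put $\gamma_\mu:=\gamma\wedge\Delta(\mu)$. Since $s_a\le R_a1$,
$$\mu R_{0,a-1}s_a\le\mu R_{0,a}1\le r_{0,a}\,e^{-\gamma_\mu a+o(a)}.$$
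Inserting this and (5.4) in (3.4) gives $\mu(h_0)<\infty$ and (2.1).

The choice $\mu=\zeta_0$ shows that $\zeta_0(h_0)=z_0$. Therefore
$$r_1h_0=z_1s_1+R_1h_1=M_1h_1 .$$
By (5.3) and Lemma 3.1,
$$\alpha_0R_{0,n}1\le\sum_{b\le0}\frac{\bar K(b,n)}{Z(b,0)}\le e^{-\lambda'n+o(n)}.$$
So $\alpha_0$ is admissible, with $\Delta(\alpha_0)\ge\Delta$. Then (2.1) gives $\alpha_0(h_0)=1$.

**Step 2: attraction and uniqueness.** An admissible $\mu$ has $\mu(h_0)>0$, so we can normalize (2.1). If $\tilde\alpha$ is an admissible quenched QSD, the stationary sequence $\|\tilde\alpha_n-\alpha_n\|$ tends to 0. It therefore vanishes.

**Step 3: the Q-process.** With respect to $\mu(dx_0)M_1(x_0,dx_1)\cdots M_j(x_{j-1},dx_j)$, the conditioned law of $X_{0:j}$ has density $M_{j,n}1(x_j)/\mu M_{0,n}1$. By (3.4) and Fatou's lemma, its lower limit is at least $h_j(x_j)/(r_{0,j}\mu(h_0))$. This is a probability density, so Scheffé's argument gives convergence in total variation.

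The law of the Q-process at time $n$ is $h_n\mu M_{0,n}/(r_{0,n}\mu(h_0))$. Fix $\eta>0$ with $\lambda\eta<\gamma_\mu$. Split (5.5) as $h_n=h'+h''$, where $h'$ contains the terms $a\le(1+\eta)n$.

We have $\sup h'\le e^{\lambda\eta n+o(n)}$, so (2.1) controls the contribution of $h'$. For $a>n$, (3.3) gives
$$\mu M_{0,n}R_{n,a}1=\mu R_{0,a}1+\sum_{b=1}^n(\mu M_{0,b-1}s_b)\,\bar K(b,a)\le r_{0,a}\,e^{-\gamma_\mu(a-n)+o(a)}.$$
Hence $\mu M_{0,n}h''/r_{0,n}\le e^{-\gamma_\mu\eta n+o(n)}$. Taking $\mu=\alpha_0$ bounds $\alpha_n(h'')$ in the same way. This proves (iii). ∎

### 5.5. Proof of Theorem 2.1: necessity

Assume (ii), and put $p_b:=\alpha_{b-1}(s_b)/r_b$. For $b\ge1$,
$$\frac{Z(0,b)}{r_{0,b}\,p_b}=z(0,b-1)\,\frac{\zeta_0A_{0,b-1}(s_b)}{\alpha_{b-1}(s_b)}.$$
By Lemma 3.2, there are $\gamma,J>0$ such that, with positive probability, for all $b\ge0$,
$$\frac{\bar Z(0,b)}{z_0\,r_{0,b}}\ge1-Je^{-\gamma b},\qquad\frac{Z(0,b)}{z_0\,r_{0,b}\,p_b}\le1+Je^{-\gamma b}.\tag{5.6}$$
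Call $a$ *good* if $\theta^a\omega$ satisfies (5.6).

Fix $n\ge1$, and set $q(b):=p_b\bar K(b,n)/r_{b,n}$ for $b\le n$. Applying (3.3) to $\alpha_a$, with $a\to-\infty$, gives $\sum_{b\le n}q(b)\le1$. Applying it to $\zeta_a$ for a good $a\le n$ gives
$$1-Je^{-\gamma(n-a)}\le\sum_{b=a}^n\big(1+Je^{-\gamma(b-a)}\big)q(b).$$
Thus, for good $a$,
$$\sum_{b<a}q(b)\le J\,U(a),\qquad\text{where } U(a):=e^{-\gamma(n-a)}+\sum_{b=a}^ne^{-\gamma(b-a)}q(b).$$

Let $W(a):=\sum_{b<a}q(b)+U(a)$. For every $a\le n$,
$$W(a-1)=W(a)-(1-e^{-\gamma})U(a).$$
So $W(a-1)\le W(a)$ always. For good $a$, we have $W(a-1)\le(1-\epsilon)W(a)$ with $\epsilon=(1-e^{-\gamma})/(J+1)$.

Now $W(n)\le2$, $q(0)\le W(0)$, and the good times have positive density. So $\bar K(0,n)/r_{0,n}$ decays exponentially. Since $\bar Z(0,n)\sim z_0r_{0,n}$, we conclude that $\lambda'>\lambda$. ∎

### 5.6. Proof of Theorem 2.3

Here no assumption like (B2) is needed. Once averaged over the observations, each conditioned copy has the law of the unconditioned chain, which renews often.

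By (H3), every $\mathbf P^N_\mu$ is equivalent to $\varphi^{\otimes N}$. By Fubini's theorem, the weights below are finite for almost every value of the observations. We discard the exceptional null sets.

**Step 1: a minorization of product form.** Choose $\ell\ge1\vee\frac{4B}{1-\varrho}$ such that $E:=\{V\le\ell\}$ has $\zeta(E)>0$. Choose $m$ with $\varrho^m\le1/4$ and $P^m(x,\cdot)\ge c\zeta$ on $E$. Then $\zeta(V)<\infty$, and
$$P^{3m}V\le V/2\ \text{ outside }E,\qquad P^{3m}V\le\ell/2\ \text{ on }E.\tag{5.7}$$

Group the observations by $m$, and keep the letters $y,\varphi,g$ for such groups. The kernel of a group is $M_y(x,dx')=g(x,x',y)P^m(x,dx')$. Here the new $g$ is the conditional expectation of the product of the likelihoods given the two endpoints. It is again positive, with $\varphi$-integral 1.

We use a variant of the classical construction of small sets [21, Section 5.2]. Let $u(x,y)$ be the largest $t\le1$ such that
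$$\zeta\{z\in E:g(x,z,y)\ge t\}\ge\tfrac23\zeta(E).$$
Define $v(x',y)$ in the same way from $g(z,x',y)$. These functions are measurable and strictly positive. By Markov's inequality, their $\varphi$-integrals are at most $3/(2\zeta(E))$.

Two subsets of $E$ of measure at least $\frac23\zeta(E)$ intersect in measure at least $\frac13\zeta(E)$. Hence
$$\int_Eg(x,z,y)\,g(z,x',y')\,\zeta(dz)\ge\tfrac13\zeta(E)\,u(x,y)\,v(x',y').$$
A *block* is a triple $\mathbf y=(y^1,y^2,y^3)$ of groups. Its kernel $M_{\mathbf y}:=M_{y^1}M_{y^2}M_{y^3}$ therefore satisfies $M_{\mathbf y}\ge2s_{\mathbf y}\otimes\zeta_{\mathbf y}$, where
$$s_{\mathbf y}(x):=\frac{c^3\zeta(E)}6\,1_E(x)\int_Eg(x,w,y^1)\,u(w,y^2)\,\zeta(dw),\qquad\zeta_{\mathbf y}(dx'):=v(x',y^3)\,\zeta(dx').$$

Put $R_{\mathbf y}:=M_{\mathbf y}-s_{\mathbf y}\otimes\zeta_{\mathbf y}$. We have $\zeta_{\mathbf y}(s_{\mathbf y'})>0$ for all blocks $\mathbf y,\mathbf y'$, so all the weights $K(a,b)$ are positive. Integrating over the block,
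$$\int s_{\mathbf y}\otimes\zeta_{\mathbf y}\;\varphi^{\otimes3}(d\mathbf y)=\epsilon\,1_E\otimes\zeta_*,$$
for some $\epsilon\in(0,1)$ and a probability measure $\zeta_*$ bounded by a multiple of $\zeta$.

**Step 2: the renewals before conditioning.** In Steps 2 and 3, time is counted in blocks. Enlarge $\mathbf P_\mu$ with a renewal set $T=\{t_1<t_2<\dots\}$, according to the decomposition $M_{\mathbf y}=R_{\mathbf y}+s_{\mathbf y}\otimes\zeta_{\mathbf y}$. Given the observations up to time $N$, the renewals and the signal up to time $N$ have law $Q^\mu_{0,N}$.

The signal killed at its first renewal has kernel $\hat R=P^{3m}-\epsilon1_E\otimes\zeta_*$. By (5.7), the function $\hat V=1+\epsilon V/\ell$ satisfies $\hat R\hat V\le(1-\epsilon/4)\hat V$. Hence
$$\mathbf P_\mu(t_1>n)\le2\mu(V)(1-\epsilon/4)^n.\tag{5.8}$$

The function $s_{\mathbf y}$ depends only on $(y^1,y^2)$, and $\zeta_{\mathbf y}$ only on $y^3$. So the process regenerates between the second and the third group of each renewal block. Cut there, it forms independent identically distributed cycles, whose law does not depend on $\mu$.

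The cycle lengths $L_i=t_{i+1}-t_i$ have an exponential moment, by (5.8) and $\zeta_*(V)<\infty$. The weights $K(a,b)$ with $t_i\le a<b\le t_{i+1}$ are functions of the $i$-th cycle.

Let $\rho:=1/(2\mathbf EL_1)$. Call the $i$-th cycle *good* if $L_i\le k$ and (5.1) holds with $a=t_i$, $c=t_{i+1}$ and every $b$ between them. By dominated convergence, we can fix $k$ and $\delta$ with
$$\mathbf E[L_1;\ \text{the first cycle is not good}]\le\rho/8 .$$

Let $B_n$ be the event that more than $\rho n/2$ sites of $[1,n]$ are not covered by good cycles contained in $[1,n]$. The number of such sites is at most
$$t_1+k+\sum_{i\le n}L_i\,1_{\{\text{cycle }i\text{ is not good}\}}.$$
Let $B'_n:=\{|T\cap[1,n]|<\rho n\}$. By (5.8) and Chernoff's bound, there are $C,\gamma>0$ such that
$$\mathbf P_\mu(B_n)\le C\mu(V)e^{-\gamma n},\qquad\mathbf P_\nu(B'_n)\le C\nu(V)e^{-\gamma n}.\tag{5.9}$$

**Step 3: coupling.** Fix the observations. Suppose that $B_n$ fails for $T$, that $B'_n$ fails for $T'$, and that $T\cap T'\cap[1,n]=\emptyset$. Then at least $\rho n/2$ points of $T'$ lie inside good cycles of $T$ contained in $[1,n]$. So $G(T,T')\ge\rho n/(2k)$, and Lemma 5.1 gives
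$$\|Q^\mu_{0,N}(X_{n:N}\in\cdot)-Q^\nu_{0,N}(X_{n:N}\in\cdot)\|\le(1+\delta)^{-\rho n/(2k)}+Q^\mu_{0,N}(B_n)+Q^\nu_{0,N}(B'_n).$$
Integrate against $\mathbf P^N_\mu\wedge\mathbf P^N_\nu$. The last two terms contribute at most $\mathbf P_\mu(B_n)$ and $\mathbf P_\nu(B'_n)$, which are bounded by (5.9).

For original times $n\le N$, use $\lfloor n/(3m)\rfloor$ blocks, followed by single steps with $s=0$. This proves (2.2), after a change of $C$ and $\gamma$. If $\mu\le D\nu$, then $\mathbf P^n_\mu\le D\,(\mathbf P^n_\mu\wedge\mathbf P^n_\nu)$, which gives the bound in expectation.

**Step 4: the almost sure rate.** We first show that the law of the whole observation sequence under $\mathbf P_\mu$ is absolutely continuous with respect to its law under $\mathbf P_\nu$.

On the event that block $a$ is a renewal, this law is a product. The observations before the cut have density $\mu M_{\mathbf y_1}\cdots M_{\mathbf y_{a-1}}s_{\mathbf y_a}$. The factor for the later observations does not depend on $\mu$.

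For all large $a$, $\nu P^{3m(a-1)}(E)>0$ by (H1). By (H3), the corresponding density for $\nu$ is then everywhere positive. Since $T$ is infinite $\mathbf P_\mu$-almost surely, absolute continuity follows.

The martingale $D_n:=d\mathbf P^n_\nu/d\mathbf P^n_\mu$ therefore has a positive limit $\mathbf P_\mu$-almost surely. By (2.2),
$$\mathbf E_\mu\big[(1\wedge D_n)\,\|\pi^\mu_n-\pi^\nu_n\|\big]\le C\big(\mu(V)+\nu(V)\big)e^{-\gamma n}.$$
The Borel–Cantelli lemma gives (2.3). ∎
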